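\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\title{Kingman and Webster bounds for networks of\\ fixed-cycle traffic lights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed-cycle traffic-light (FCTL) queue can be solved exactly when its arrivals are independent. In a road network the arrivals are platoons released by other signals, and delays are assessed by approximations. We prove a Kingman bound for every signal in an arbitrary network with Markovian routing, whatever the offsets, the travel times and the loads of the other signals. The mean overflow queue is at most $\sigma^2/(2(g-\lambda))$, where $g$ is the capacity per cycle, $\lambda$ is the flow per cycle, and $\sigma^2$ is an explicit function of the routing probabilities and the first two moments of the input. For Poisson traffic on a tree-shaped road map with fixed travel times $\sigma^2=\lambda$, so the classical bound for an isolated signal holds however many signals lie upstream. In that case we also bound the probability generating function. Finally, we obtain a network version of Webster's formula with a proven error: the total mean queue exceeds that of the deterministic network model by at most one explicit term per signal.
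\end{abstract}

\section{Introduction}

The fixed-cycle traffic-light (FCTL) queue describes one lane at a pre-timed signal. A cycle consists of $c$ slots, and one waiting vehicle can leave in each of the $g$ green slots. The central quantity is the overflow queue, the number of vehicles left behind when the light turns red. For independent arrivals its steady-state law is known \cite{darroch,vL}. Boon, Janssen, van Leeuwaarden and Timmerman \cite{BJLT}, building on \cite{oblakova}, wrote its probability generating function (PGF) as a single Pollaczek contour integral. Engineers mostly use a coarser description due to Webster \cite{webster}: the mean queue is that of a deterministic model, plus a random term that grows like $1/(1-\rho)$ in the degree of saturation $\rho$.

Most signals, however, are not isolated. Their arrivals come from other signals and are correlated over many cycles, which takes them outside the reach of these results. Design programs in the tradition of TRANSYT \cite{robertson} nevertheless add one random term per signal to a deterministic network model, and the Highway Capacity Manual \cite{hcm} multiplies this term by an empirical filtering factor of at most one. Newell \cite{newell} gave approximations for arterials, and Boon and van Leeuwaarden \cite{BvL} decompose a network into separately analyzed intersections. The deterministic model itself is well understood \cite{MPV}. We know of no proof that the isolated random term is an upper bound in a network, or of an explicit bound on how far the fluctuations at a signal can build up along the routes that feed it. This paper gives such bounds for the following model.

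\begin{definition}[FCTL network]\label{def:net}
There are finitely many lanes. In slot $t\in\mathbb Z$, lane $k$ receives $Y_k(t)$ vehicles from outside and can discharge $S_k(t)$ vehicles. These nonnegative integer variables are independent, and their laws are $c$-periodic in $t$. The $Y_k(t)$ have finite variance and the $S_k(t)$ are bounded. With $A_k(t)$ the total number of arrivals in slot $t$, the departures and the queue length satisfy
\begin{equation}\label{dyn}
D_k(t)=\min\{Q_k(t)+A_k(t),S_k(t)\},\qquad Q_k(t+1)=Q_k(t)+A_k(t)-D_k(t).
\end{equation}
A vehicle that departs from lane $j$ independently makes the move $e=(l,d)$ with probability $p_j(e)$, and then arrives at lane $l$ after $d\geq1$ slots. There are finitely many moves. With the remaining probability $p_{j0}$ the vehicle exits. The matrix $P$ with entries $p_{jl}=\sum_d p_j(l,d)$ has spectral radius less than one.
\end{definition}

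An ordinary signal has $S_k(t)=1$ during one green period per cycle and $S_k(t)=0$ otherwise. Offsets and green times are arbitrary. If at most one vehicle arrives per green slot, \eqref{dyn} is the standard FCTL rule. Otherwise it is the variant of \cite{BJLT,oblakova} in which at most one vehicle passes per slot. Other choices of $S_k(t)$ cover lane groups, several green periods per cycle and hesitating drivers.

If the network starts empty in slot $-T$, all flows and queue lengths are nondecreasing in $T$ (Subsection~\ref{sec:aux}). By the \emph{steady state} we mean their limit as $T\to\infty$. Upper bounds for the steady state therefore also hold at all times in a network that starts empty.

To define the overflow queue of lane $k$, cut time into cycles at any fixed point of its signal plan, and put
\begin{equation}\label{overflow}
X_{k,n+1}=\max\Big\{X_{k,n}+\sum_{t\in\text{cycle }n}\big(A_k(t)-S_k(t)\big),\,0\Big\}.
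\end{equation}
Let $X_k$ be the steady-state version. Suppose that the signal is ordinary, that cycles end with the green period, and that at most one vehicle arrives per green slot. Then $A_k-S_k$ is nonnegative during red and nonpositive during green, so $X_k$ is exactly the queue length at the end of green. For $c=1$ we always have $X_k=Q_k$. Unlike in the isolated case, the increments in \eqref{overflow} are dependent, and their law is unknown.

\vspace{.3cm}
\noindent{\bf Paper outline.} Section~\ref{sec:main} contains the results. Theorem~\ref{thm:main} bounds the queue at each signal, Theorem~\ref{thm:webster} compares the whole network with its deterministic model, and Theorem~\ref{thm:tree} bounds the PGF when routes do not rejoin. Section~\ref{sec:num} evaluates the bounds for arterials and grids. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:con} lists what remains open.

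\section{Main results}\label{sec:main}

We recall the isolated case in Subsection~\ref{sec:iso}, treat general networks in Subsection~\ref{sec:gen}, and sharpen the results for tree-fed signals in Subsection~\ref{sec:tree}.

\subsection{The isolated signal}\label{sec:iso}

Suppose that the capacity per cycle is a constant $g$, and that the numbers of arrivals per cycle are i.i.d.\ with mean $\lambda<g$ and variance $\sigma^2$. Then \eqref{overflow} is the bulk-service queue $X_b$, whose PGF is given by Pollaczek's integral \cite{BJLT}. If $I\in[0,g]$ is the unused capacity in a cycle, then $\E I=g-\lambda$ and Kingman's identity \cite{kingman} reads $2(g-\lambda)\E X_b=\sigma^2-\V(I)$. Hence
\begin{equation}\label{iso}
\frac{\sigma^2}{2(g-\lambda)}-\frac g2\ \leq\ \E X_b\ \leq\ \frac{\sigma^2}{2(g-\lambda)}.
\end{equation}
For Poisson arrivals the upper bound is $\rho/(2(1-\rho))$ with $\rho=\lambda/g$, which is Webster's random queue up to a factor $\rho$. See \cite{broek} for bounds of this kind for the FCTL queue.

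\subsection{General networks}\label{sec:gen}

Let $y_k$ and $v_k$ be the mean and the variance of the number of external arrivals at lane $k$ per cycle. Let $g_k$ and $u_k$ be the mean and the variance of its capacity per cycle. Put $G=(I-P)^{-1}$, so that $G_{lk}$ is the expected number of visits to lane $k$ of a vehicle arriving at lane $l$. The nominal flow per cycle is $\lambda_k=\sum_l y_lG_{lk}$. For a move $e=(l,d)$ write $G_{ek}=G_{lk}$, and define
\begin{equation}\label{sigma}
\sigma_k^2=\sum_l v_lG_{lk}^2+\sum_j\lambda_j\sum_e p_j(e)\big(1-p_j(e)\big)G_{ek}^2+\sum_j u_j\big[G_{jk}^2+(G_{jk}-\one_{j=k})^2\big].
\end{equation}
The three terms account for arrivals, routing and capacities. The last one vanishes for deterministic signals. Finally, let
\begin{equation}\label{q}
q_k(t)=\max_{s\leq t}\sum_{i=s}^{t-1}\big(\E A_k(i)-\E S_k(i)\big)
\end{equation}
be the deterministic queue generated by the steady-state mean arrival profile.

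\begin{theorem}[Kingman bound for networks]\label{thm:main}
Let $k$ be any lane with $\lambda_k<g_k$. The other lanes may have any load. Then
\begin{equation}\label{main}
\E X_k\leq\frac{\sigma_k^2}{2(g_k-\lambda_k)},
\end{equation}
and in every slot $t$,
\begin{equation}\label{main2}
0\ \leq\ \E Q_k(t)-q_k(t)\ \leq\ \theta_k:=\frac{\sigma_k^2}{2(g_k-\lambda_k)}+\sqrt3\,\sigma_k .
\end{equation}
\end{theorem}

The right-hand sides do not involve any offsets, or the spare capacity of any other lane. For $c=1$ the model is a generalized Jackson network in discrete time, and \eqref{main} bounds each of its mean queue lengths. For a single lane without feedback it is Kingman's inequality.

\begin{remark}\label{rem:sigma}\normalfont
Let the capacities be deterministic. Substituting $\sum_j\lambda_jp_{jl}=\lambda_l-y_l$ and $\sum_ep_j(e)G_{ek}=G_{jk}-\one_{j=k}$ into \eqref{sigma} gives
\begin{equation}\label{sigma2}
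\sigma_k^2=(2G_{kk}-1)\lambda_k+\sum_l(v_l-y_l)G_{lk}^2+b_k,\qquad
b_k=\sum_j\lambda_j\sum_{e\neq e'}p_j(e)p_j(e')G_{ek}G_{e'k}.
\end{equation}
The term $b_k$ is due to routes that separate and later rejoin. For Poisson or Bernoulli traffic $v_l\leq y_l$. If, moreover, vehicles do not return to $k$ and $b_k=0$, then $\sigma_k^2\leq\lambda_k$ and
\[
\E X_k\leq\frac{\rho_k}{2(1-\rho_k)},\qquad \rho_k=\lambda_k/g_k .
\]
For such traffic in any network, \eqref{sigma} and $G_{lk}\leq G_{kk}$ give $\sigma_k^2\leq G_{kk}\ell_k\lambda_k$. Here $\ell_k=\lambda_k^{-1}\sum_l\lambda_lG_{lk}$ is the mean number of signals that a vehicle at $k$ has met so far. So the bound is controlled by the length of trips, not by the size of the network.
\end{remark}

The profile $\E A_k(t)$ in \eqref{q} still depends on the stochastic network. The next result removes this dependence. The \emph{deterministic model} is \eqref{dyn} with $Y_k(t)$ and $S_k(t)$ replaced by their means, and with a fraction $p_j(e)$ of the outflow of lane $j$ making the move $e$. Let $\hat q_k(t)$ be its periodic queue length, again obtained by starting empty in the remote past.

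\begin{theorem}[Webster's formula for networks]\label{thm:webster}
If $\lambda_k<g_k$ for all $k$, then
\begin{equation}\label{webster}
0\ \leq\ \frac1c\sum_{t=0}^{c-1}\sum_k\big(\E Q_k(t)-\hat q_k(t)\big)\ \leq\ \sum_k\theta_k .
\end{equation}
\end{theorem}

The $\theta_k$ do not change when offsets or phase orders are changed. Hence a choice of offsets and phase orders that is optimal in the deterministic model is optimal in the stochastic network up to an additive error $\sum_k\theta_k$ in the total mean queue.

\vspace{.3cm}
\noindent{\bf Sketch of the proof.} Squaring \eqref{overflow}, as Kingman did, leaves the covariance between the queue and the next increment. This covariance is zero for an isolated signal and unknown in a network. We split it into contributions of the individual arrivals, capacities and routing choices. Changing one of these amounts to inserting or moving a single vehicle. The time at which that vehicle reaches lane $k$ depends on all queues along its way, but its expected number of visits to $k$ is at most an entry of $G$. After summation over time, a bilinear inequality bounds each contribution in terms of these expected numbers alone. Theorem~\ref{thm:webster} then follows from \eqref{main2}, because an error in a cumulative flow is passed downstream without being amplified.

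\vspace{.3cm}
\noindent{\bf Historical notes.} The closest precedent for \eqref{main} that we know is due to Niu \cite{niu}, who extended Kingman's bound to a server fed by a line of stations with constant service times. For constant service times and Markovian routing, comparison with product-form networks \cite{ST,HW} bounds the total population, with about twice the isolated value per station in heavy traffic. These comparisons do not bound individual queues. For generalized Jackson networks, moment bounds of the right order are known when the spare capacities are all comparable \cite{GZ,BL} or widely separated \cite{GCD}, with constants that depend on the network. Theorem~\ref{thm:main} concerns slotted time and first moments, but it is explicit and needs no relation between the loads.

Several ingredients are classical. The monotone construction goes back to Loynes \cite{loynes}, and comparison and Lipschitz properties of storage networks are studied in \cite{KW}. Our additional vehicle is a second-class particle in the sense of \cite{liggett}. When routes do not rejoin and capacities are deterministic, the flows are associated \cite{EPW}, and Lemma~\ref{lem:cov} below is a covariance inequality of Newman's type \cite{newman}. In general networks the flows are not associated, and Lemma~\ref{lem:cov} replaces that argument. The identity behind the next theorem is related to the decomposition of Fuhrmann and Cooper \cite{FC}.

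\subsection{Tree-fed signals}\label{sec:tree}

Call lane $k$ \emph{tree-fed} if $G_{kk}=1$ and every lane $j$ has at most one move $e$ with $p_j(e)G_{ek}>0$. This holds for all lanes of a tree-shaped road map, such as a two-way arterial with side streets, provided that there are no U-turns, travel times are fixed, and each turn is served by one lane. Vehicles may enter and turn off anywhere.

For a tree-fed lane, $G_{lk}$ is the probability of reaching $k$ from $l$. The number of vehicles that enter the network in one cycle and are bound for $k$ has the PGF
\begin{equation}\label{Lambda}
\Lambda(w)=\prod_l\prod_{t=0}^{c-1}\E\big[(1-G_{lk}+G_{lk}w)^{Y_l(t)}\big].
\end{equation}
Its mean is $\lambda_k$. By \eqref{sigma2}, its variance is $\sigma_k^2$ if the capacities are deterministic. Let $X_b$ be the bulk-service queue with arrival PGF $\Lambda$ and capacity $g_k$.

\begin{theorem}[PGF bound for tree-fed signals]\label{thm:tree}
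Let the capacities be deterministic, let $\lambda_l<g_l$ for all $l$, and let lane $k$ be tree-fed. For every $w>1$ with $\Lambda(w)<w^{g_k}$,
\begin{equation}\label{pgf}
\E\big[w^{X_k}\big]\leq\frac{w^{g_k}-w^{\lambda_k}}{w^{g_k}-\Lambda(w)}.
\end{equation}
Moreover, $\E X_k\geq\E X_b-H$, where $H$ is the steady-state mean number of vehicles that are in the network at the start of a cycle and have yet to arrive at $k$.
\end{theorem}

The denominator in \eqref{pgf} is the characteristic function $w^g-\Lambda(w)$ of the isolated queue. So the tail of $X_k$ decays at least as fast as its dominant root prescribes.

The last statement shows that \eqref{main} is sharp. Let $\lambda_k\uparrow g_k$ while the variances stay bounded and the upstream lanes keep a positive spare capacity. Then $H$ stays bounded by Theorem~\ref{thm:main}, and \eqref{iso} gives
\[
\E X_k=\frac{\sigma_k^2}{2(g_k-\lambda_k)}+O(1).
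\]

\begin{remark}\normalfont
The term $b_k$ cannot be dropped in general. Take $c=1$. Lane 1 has capacity two and receives exactly one vehicle per slot. Each vehicle makes the move $(2,1)$ or $(2,d)$, with probability $(1-\epsilon)/2$ each, and otherwise exits. Lane 2 has capacity one, and all vehicles exit after it. Then $\sigma_2^2=(1-\epsilon^2)/2$, whereas $\sigma_2^2-b_2=\epsilon(1-\epsilon)$. Any $d-1$ consecutive values of $A_2(t)$ are i.i.d.\ with variance $\sigma_2^2$. So \eqref{iso} gives $\liminf_{d\to\infty}\E X_2\geq\sigma_2^2/(2\epsilon)-1/2$, which is within $1/2$ of \eqref{main}.
\end{remark}

\section{Algorithmic methods}\label{sec:num}

\subsection{From network data to performance guarantees}

The flows $\lambda_j$ and the column $(G_{lk})_l$ each solve one linear system, after which \eqref{sigma} is a finite sum. No roots or contour integrals are needed. In a stable network, Little's law converts a time-average queue at lane $k$ into a mean delay, in slots, through the factor $c/\lambda_k$. Since $q_k(t)\leq\lambda_k$, this delay is at most $c(1+\theta_k/\lambda_k)$.

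For long cycles $\sigma_k$ is of order $\sqrt c$. If $g_k-\lambda_k$ is at least of order $\sqrt c$, as in the dimensioning rule of \cite{BJLT2}, then $\theta_k=O(\sqrt c)$. The deterministic queues are typically of order $c$, so the relative error in \eqref{webster} then tends to zero.

\subsection{Arterials and grids}

Take Poisson traffic and a tree-fed signal with $g=20$ and $c=50$, the values used in \cite{BJLT}. For $\rho_k=0.9$ and $\rho_k=0.95$, \eqref{main} gives $\E X_k\leq4.5$ and $\E X_k\leq9.5$. For $\rho_k=0.5$, \eqref{pgf} with $w=2$ gives
\[
\E X_k\leq\E[2^{X_k}]-1\leq\frac{2^{20}-2^{10}}{2^{20}-e^{10}}-1<0.021 .
\]
These guarantees hold on a stable arterial of any length.

Next take a rectangular grid of eastbound and northbound streets, with Poisson traffic, fixed travel times and deterministic capacities. At each signal a vehicle goes straight with probability $p$ and turns with probability $p'$, where $p+p'<1$. By \eqref{sigma2}, $\sigma_k^2\leq\lambda_k+\kappa\max_j\lambda_j$, where $1+\kappa$ is the value of $\sigma_k^2/\lambda_k$ in the infinite grid with equal flows. Put $x=p^2+p'^2$ and $z=p^2-p'^2$. Then \eqref{sigma} gives $1+\kappa=(1-x)\sum_lG_{lk}^2$.

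By Parseval's identity along the antidiagonals, $\sum_lG_{lk}^2$ is the average over $\phi\in[0,2\pi]$ of $F_{11}(\phi)$, where
\[
F=I+W^*FW,\qquad W=\begin{pmatrix}p&p'\\p'&p\end{pmatrix}\begin{pmatrix}e^{i\phi/2}&0\\0&e^{-i\phi/2}\end{pmatrix}.
\]
Solving this equation and averaging gives
\[
F_{11}=\frac1{1-z}\Big(1+\frac{(x-z)(1+z)}{1+z+z^2-x-(x+z)\cos\phi}\Big),\qquad
1+\kappa=\frac{1-x}{1-z}\Big(1+\frac{x-z}{\sqrt{1+z^2-2x}}\Big).
\]
For $p=0.7$ and $p'=0.2$ we find $\kappa<0.036$. With equal flows, the guarantee in such a grid is therefore within four percent of the isolated bound, whatever the size of the grid.

\section{Proofs of the network bounds}\label{sec:proof}

We first describe the effect of one additional vehicle. We then prove the covariance inequality and derive the three theorems.

\subsection{Auxiliary results}\label{sec:aux}

We attach the routing choices to departure positions instead of vehicles. Let $R_{j,t,i}$ be independent moves or exits with law $p_j$, where $i$ runs up to the maximal capacity. The $i$-th vehicle that leaves lane $j$ in slot $t$ follows $R_{j,t,i}$. This does not change the law of the flows and queues.

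We call $Y_j(t)$, $S_j(t)$ and $R_{j,t,i}$ the \emph{primitives}. We reveal them one at a time, slot by slot. Within a slot we reveal first the external arrivals, then the capacities, and then the routing variables. Since travel times are positive, all $D_j(t)$ are known before any routing variable of slot $t$ is revealed.

\begin{lemma}\label{lem:extra}
Run two copies of the network with the same primitives, and insert one additional vehicle in the second copy. At all later times, the second copy consists of the first copy and at most one additional vehicle.

Condition on any initial segment of the primitives that precedes the routing variables of the first slot in which this vehicle can depart. Its expected number of arrivals at lane $k$ is then at most $G_{lk}$ if it is inserted as an arrival at lane $l$. It is at most $G_{jk}-\one_{j=k}$ if the vehicle is inserted as waiting at lane $j$, or as leaving lane $j$ in the first unused position.
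\end{lemma}

\begin{proof}
Suppose that the additional vehicle is at lane $l$ in slot $t$, and let $Q_l,A_l,D_l$ refer to the first copy. If $Q_l(t)+A_l(t)\geq S_l(t)$, the departures agree and the additional vehicle stays. Otherwise the second copy has exactly one more departure, which follows $R_{l,t,D_l(t)+1}$, and the remaining queues agree. This proves the first claim by induction.

Whether the vehicle departs in slot $t$, and in which position, is decided before the routing variables of that slot are revealed. So each of its moves has the law $p_l$ given the past. Its route is thus the routing chain, stopped if it waits forever, and the bounds follow.
\end{proof}

Applying Lemma~\ref{lem:extra} repeatedly, we see that adding vehicles can only increase the later values of $A_k(t)$, $D_k(t)$, $Q_k(t)$ and the numbers of traveling vehicles. Starting the network one slot earlier adds vehicles. This proves the monotonicity that defines the steady state. The limit $A_k(t)$ is at most $Y_k(t)$ plus a constant, its law is $c$-periodic, and
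\begin{equation}\label{loynes}
Q_k(t)=\sup_{s\leq t}\sum_{i=s}^{t-1}\big(A_k(i)-S_k(i)\big).
\end{equation}

Now start the network empty in slot $0$, and let $a_j$ and $d_j$ be the expected numbers of arrivals at and departures from lane $j$ in the first $m$ cycles. Then $d_j\leq a_j\leq my_j+\sum_id_ip_{ij}$. Since $G$ is nonnegative,
\begin{equation}\label{flow}
d_j\leq a_j\leq m\lambda_j .
\end{equation}
Letting $m\to\infty$ shows that $\sum_{t=0}^{c-1}\E A_j(t)\leq\lambda_j$ in steady state.

\subsection{The covariance inequality}

\begin{lemma}\label{lem:cov}
Start the network empty in slot $0$, and divide the first $mc$ slots into consecutive blocks. Let $B_n$ be the sum of $A_k(t)-S_k(t)$ over block $n$. Let $M_n$ be a function of $B_0,\dots,B_{n-1}$ that increases by an amount in $[0,1]$ when one of its arguments increases by one. Then
\begin{equation}\label{cov}
\sum_n\big(\V(B_n)+2\,\Cov(M_n,B_n)\big)\leq m\sigma_k^2 .
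\end{equation}
\end{lemma}

\begin{proof}
All variables are square integrable and depend on finitely many primitives. Expand each $B_n$ and $M_n$ in martingale differences with respect to the order of revelation. By orthogonality, the left-hand side of \eqref{cov} is a sum of expected contributions, one for each primitive.

Fix a primitive $\omega$ and the values of all earlier ones. Let $V(x)$ be the expectation of the vector $(B_n,M_n)_n$ over the later primitives when $\omega=x$. For vectors $\pi=(\alpha_n,\gamma_n)_n$ and $\pi'=(\alpha'_n,\gamma'_n)_n$, define the symmetric bilinear form
\[
\langle\pi,\pi'\rangle=\sum_n(\alpha_n\alpha'_n+\alpha_n\gamma'_n+\gamma_n\alpha'_n).
\]
If $V(x)=V_0+\sum_i\chi_i(x)\pi_i$ with scalar functions $\chi_i$, then the contribution of $\omega$ is
\begin{equation}\label{contr}
\sum_{i,i'}\Cov\big(\chi_i(\omega),\chi_{i'}(\omega)\big)\,\langle\pi_i,\pi_{i'}\rangle .
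\end{equation}

Call $\pi$ a \emph{positive effect} if $\alpha_n\geq0$ and $0\leq\gamma_n\leq\sum_{r<n}\alpha_r$ for all $n$, and call $|\pi|=\sum_n\alpha_n$ its mass. If a change of the network can only increase each $B_n$, then the expected change of $(B_n,M_n)_n$ is a positive effect, by the assumption on $M_n$. Two positive effects satisfy
\begin{equation}\label{key}
0\leq\langle\pi,\pi'\rangle\leq\sum_n\alpha_n\alpha'_n+\sum_{r<n}\big(\alpha_n\alpha'_r+\alpha_r\alpha'_n\big)=|\pi|\,|\pi'| .
\end{equation}
The upper bound no longer depends on the blocks in which the effects occur. We now distinguish three cases.

\medskip\noindent\emph{(i) External arrivals: $\omega=Y_l(t)$.}
Take $\chi_i(x)=\one_{x>i}$ and $\pi_i=V(i+1)-V(i)$ for $i\geq0$. By Lemma~\ref{lem:extra}, $\pi_i$ is a positive effect of mass at most $G_{lk}$. The series for $V(\omega)$ converges in $L^2$, since the $\pi_i$ are bounded. The covariances in \eqref{contr} are nonnegative and sum to $\V(\omega)$. By \eqref{key}, the contribution is at most $\V(Y_l(t))\,G_{lk}^2$.

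\medskip\noindent\emph{(ii) Routing: $\omega=R_{j,t,i}$.}
The value of $D_j(t)$ is already known, and the contribution is zero if $i>D_j(t)$. Otherwise take $\chi_e(x)=\one_{x=e}$ and $\pi_e=V(e)-V(\text{exit})$, with $e$ running over the moves. The vector $V(\text{exit})$ is defined even if $p_{j0}=0$. By Lemma~\ref{lem:extra}, $\pi_e$ is a positive effect of mass at most $G_{ek}$. For $e\neq e'$ the covariance in \eqref{contr} is $-p_j(e)p_j(e')\leq0$, while $\langle\pi_e,\pi_{e'}\rangle\geq0$. We drop these terms. The contribution is then at most
\[
\one_{i\leq D_j(t)}\sum_ep_j(e)\big(1-p_j(e)\big)G_{ek}^2 .
\]

\noindent\emph{(iii) Capacities: $\omega=S_j(t)$.}
Take $\chi_i$ and $\pi_i$ as in (i). We claim that $\pi_i=\pi_i^+-\pi_i^-$, where $\pi_i^\pm$ are positive effects with $|\pi_i^+|\leq G_{jk}-\one_{j=k}$ and $|\pi_i^-|\leq G_{jk}$.

If $Q_j(t)+A_j(t)\leq i$, raising the capacity from $i$ to $i+1$ changes no departures. It only lowers the current $B_n$ by $\one_{j=k}$, and the claim holds with $\pi_i^+=0$.

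Otherwise, introduce a reference copy in which $i$ vehicles leave lane $j$, one of the remaining vehicles is deleted, and the $B_n$ are computed with $S_j(t)=i+1$. The copy with capacity $i+1$ is the reference copy plus one vehicle leaving $j$. Let $\pi_i^+$ be the expected difference. The copy with capacity $i$ is the reference copy plus one vehicle waiting at $j$, with the current $B_n$ raised by $\one_{j=k}$. Let $\pi_i^-$ be the expected difference. Lemma~\ref{lem:extra} gives the claim.

By \eqref{key}, $\langle\pi_i,\pi_{i'}\rangle\leq\langle\pi_i^+,\pi_{i'}^+\rangle+\langle\pi_i^-,\pi_{i'}^-\rangle$. The contribution is therefore at most $\V(S_j(t))\big[G_{jk}^2+(G_{jk}-\one_{j=k})^2\big]$.

\medskip
Take expectations and sum over all primitives of the first $m$ cycles. In case (ii) the indicators for lane $j$ sum to its number of departures, whose mean is at most $m\lambda_j$ by \eqref{flow}. The three cases yield $m$ times the three terms of \eqref{sigma}.
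\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We treat blocks of one cycle and blocks of one slot together. The time origin may be placed at any slot.

\begin{proposition}\label{prop:drift}
Divide time into blocks of $h\in\{1,c\}$ slots. Let $B_n$ be the steady-state sum of $A_k(t)-S_k(t)$ over block $n$, and let $\beta_n=\E B_n$. For $\delta>0$ put $\eta=\delta h/c$ and
\[
M_n=\sup_{r\leq n}\sum_{i=r}^{n-1}(B_i-\beta_i-\eta).
\]
Then the average of $\E M_n$ over the blocks of one cycle is at most $\sigma_k^2/(2\delta)$.
\end{proposition}

\begin{proof}
Let $B_n^0$ be the block sums for the network that starts empty in slot $0$. Put $M_0^0=0$, and let $M_{n+1}^0$ and $I_n$ be the positive and negative parts of $M_n^0+B_n^0-\beta_n-\eta$. By monotonicity in the starting time,
\[
\eta_n:=\beta_n+\eta-\E B_n^0\geq\eta,\qquad \eta_n\to\eta,
\]
and $\E M^0_{n+ic/h}\uparrow\E M_n$ as $i\to\infty$.

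Since $M_{n+1}^0I_n=0$, squaring gives
\[
\E(M_{n+1}^0)^2+\E I_n^2=\E(M_n^0)^2-2\eta_n\E M_n^0+\eta_n^2+\V(B_n^0)+2\,\Cov(M_n^0,B_n^0).
\]
Sum over $n<N=mc/h$. The functions $M_n^0$ satisfy the assumption of Lemma~\ref{lem:cov}, so
\begin{equation}\label{sum}
2\eta\sum_{n<N}\E M_n^0\leq m\sigma_k^2+\sum_{n<N}\eta_n^2-\sum_{n<N}\E I_n^2 .
\end{equation}
We have $\sum_{n<N}\E I_n=\E M_N^0+\sum_{n<N}\eta_n\geq N\eta$. Hence $\sum_{n<N}\E I_n^2\geq N\eta^2$ by the Cauchy--Schwarz inequality. The right-hand side of \eqref{sum} is therefore at most $m\sigma_k^2+o(m)$. Divide by $2\eta N=2\delta m$ and let $m\to\infty$.
\end{proof}

For \eqref{main}, take $h=c$ and $\delta=-\beta_0$. Then $M_0=X_k$, and $\delta\geq g_k-\lambda_k>0$ by \eqref{flow}.

The lower bound in \eqref{main2} is Jensen's inequality applied to \eqref{loynes}. For the upper bound take $h=1$ and $0<\delta\leq g_k-\lambda_k$. From $M_{t+1}\geq M_t+B_t-\beta_t-\eta$ we get $\E M_t\leq\E M_{t+i}+i\eta$. Averaging over $0\leq i<c$ gives
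\[
\E M_t\leq\frac{\sigma_k^2}{2\delta}+\frac\delta2 .
\]
By \eqref{loynes},
\[
Q_k(t)\leq M_t+\sup_{s\leq t}\sum_{i=s}^{t-1}(\beta_i+\eta).
\]
The sum of $\beta_i+\eta$ over a full cycle is nonpositive. So the supremum is attained with $t-s<c$, and it is at most $q_k(t)+\delta$. Thus
\[
\E Q_k(t)-q_k(t)\leq\frac{\sigma_k^2}{2\delta}+\frac{3\delta}2 .
\]
Choose $\delta=\min\{g_k-\lambda_k,\sigma_k/\sqrt3\}$, or let $\delta\downarrow0$ if $\sigma_k=0$. This proves \eqref{main2}.\qed

\subsection{Proof of Theorem~\ref{thm:webster}}

Let $a_k(t)=\E A_k(t)$ and $d_k(t)=\E D_k(t)$, and let $\hat a,\hat d$ be the flows of the deterministic model. That model is also monotone and satisfies \eqref{flow}. So $\hat q_k$ is finite and is given by \eqref{q} with $\hat a_k$ in place of $\E A_k$. By Theorem~\ref{thm:main}, all $\E Q_k(t)$ are finite.

On $c$-periodic vector functions define
\[
(\cP f)_k(t)=\sum_{j,r}p_j(k,r)f_j(t-r),\qquad \nabla f(t)=f(t+1)-f(t).
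\]
These operators commute. Since $\max_t|(\cP f)_k(t)|\leq\sum_jp_{jk}\max_t|f_j(t)|$, the operator $I-\cP$ is invertible. Put $\Delta=(I-\cP)^{-1}(\E Q-\hat q)$.

We have $a-\hat a=\cP(d-\hat d)$, and hence
\[
\nabla(\E Q-\hat q)=(a-\hat a)-(d-\hat d)=(I-\cP)(\hat d-d).
\]
It follows that $\nabla\Delta=\hat d-d$ and $\nabla\cP\Delta=\hat a-a$, so
\[
\sum_{i=s}^{t-1}\big(a_k(i)-\hat a_k(i)\big)=(\cP\Delta)_k(s)-(\cP\Delta)_k(t).
\]
Inserting this in \eqref{q} shows that $q_k(t)-\hat q_k(t)+(\cP\Delta)_k(t)$ lies between the minimum and the maximum of $(\cP\Delta)_k$. Adding $\E Q_k(t)-q_k(t)\in[0,\theta_k]$ to this quantity gives $\Delta_k(t)$. Therefore
\[
\min_t\Delta_k(t)\geq\sum_jp_{jk}\min_t\Delta_j(t),\qquad
\max_t\Delta_k(t)\leq\theta_k+\sum_jp_{jk}\max_t\Delta_j(t).
\]
Since $G$ is nonnegative, $0\leq\Delta_k(t)\leq\sum_l\theta_lG_{lk}$.

Finally, average $\E Q-\hat q=\Delta-\cP\Delta$ over a cycle and sum over the lanes. The middle expression in \eqref{webster} equals $\sum_jp_{j0}\bar\Delta_j$, where $\bar\Delta_j$ is the cycle average of $\Delta_j$. This lies between $0$ and $\sum_l\theta_l\sum_jG_{lj}p_{j0}=\sum_l\theta_l$, because every vehicle exits exactly once.\qed

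\subsection{Proof of Theorem~\ref{thm:tree}}

Only the lanes $l$ with $G_{lk}>0$ matter. A vehicle that leaves this set, or departs from $k$, never returns to it. For each such lane $j\neq k$, replace $R_{j,t,i}$ by the indicator that it is the unique move towards $k$.

Start empty in slot $0$, at the beginning of a cycle of lane $k$. Let $N_l(n)$ be the number of vehicles that are traveling to or waiting at lane $l$ at the start of cycle $n$. For $l=k$ count only the traveling vehicles. Let $C_n$ be the number of arrivals at $k$ in cycle $n$, and put $I_n=(g_k-X_{k,n}-C_n)^+$.

By Lemma~\ref{lem:extra}, the variables $N_l(n)$, $C_n$, $X_{k,n}$ and $-I_n$ are nondecreasing functions of the external arrivals and the indicators. Nondecreasing functions of independent random variables are nonnegatively correlated \cite{EPW}. We use this twice below.

Put $z_l=1-G_{lk}+G_{lk}w$, so that $z_k=w$, and let $Z_n=\prod_lz_l^{N_l(n)}$. If the move from $j$ towards $k$ leads to $l$ and has probability $p$, then $G_{jk}=pG_{lk}$, and so $z_j=pz_l+1-p$. A departure therefore leaves the product unchanged in conditional mean. An external arrival at $l$ multiplies it by $z_l$, and an arrival at $k$ transfers a factor $w$ to $w^{C_n}$. Hence
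\begin{equation}\label{mart}
\E\big[w^{C_n}Z_{n+1}\mid\text{primitives before cycle }n\big]=\Lambda(w)Z_n .
\end{equation}
In particular $\E Z_n$ is finite. It is nondecreasing in $n$, by monotonicity in the starting time.

Multiply the identity
\[
w^{X_{k,n+1}}=w^{X_{k,n}+C_n-g_k}+1-w^{-I_n}
\]
by $Z_{n+1}$, and put $r=\Lambda(w)w^{-g_k}<1$. Since $1-w^{-I_n}$ is nonincreasing and $Z_{n+1}$ is nondecreasing, \eqref{mart} gives
\[
\E\big[w^{X_{k,n+1}}Z_{n+1}\big]\leq r\,\E\big[w^{X_{k,n}}Z_n\big]+\E\big[1-w^{-I_n}\big]\,\E Z_{n+1}.
\]
Let $f_n=\E[w^{X_{k,n}}Z_n]/\E Z_n$. Dividing by $\E Z_{n+1}\geq\E Z_n$ and using Jensen's inequality, we obtain
\[
f_{n+1}\leq rf_n+1-w^{-\E I_n}.
\]

By Theorem~\ref{thm:main} all mean queues are finite. So the steady-state flows per cycle solve the traffic equations and equal $\lambda_l$. As $\E X_{k,n}$ increases to a finite limit,
\[
\E I_n=g_k-\E C_n+\E X_{k,n+1}-\E X_{k,n}\to g_k-\lambda_k .
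\]
Thus $\limsup_nf_n\leq(1-w^{\lambda_k-g_k})/(1-r)$. The correlation inequality also gives $\E[w^{X_{k,n}}]\leq f_n$, and \eqref{pgf} follows by monotone convergence.

For the lower bound, let each vehicle draw its complete route on entry, and serve vehicles in order of arrival. This gives the same law for the flows. Let $\Xi_n$ be the number of vehicles that enter in cycle $n$ and are bound for $k$. The $\Xi_n$ are i.i.d.\ with PGF $\Lambda$. Let $H_n$ be the number of vehicles bound for $k$ that entered before cycle $n$ and have not arrived at $k$ by its start. Then $\sum_{i=m}^{n-1}C_i\geq\sum_{i=m}^{n-1}\Xi_i-H_n$ for all $m\leq n$, so
\[
X_{k,n}\geq\max_{0\leq m\leq n}\sum_{i=m}^{n-1}(\Xi_i-g_k)-H_n .
\]
The mean of the maximum increases to $\E X_b$, and $\E H_n=\sum_lG_{lk}\E N_l(n)$ increases to $H$. Taking expectations and letting $n\to\infty$ completes the proof.\qed

\section{Conclusions}\label{sec:con}

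Kingman's bound, and with it Webster's division of the queue into a deterministic and a random part, extends from one fixed-cycle signal to arbitrary networks of them. On tree-shaped road maps the bound is that of the isolated signal, and it is exact in heavy traffic at a single bottleneck. In general networks its only additional cost is the explicit change in $\sigma_k^2$. It cannot be matched by a lower bound at every signal, since a signal that only receives the platoons of an identical signal in perfect progression has no overflow at all.

Three questions remain open. First, we do not know whether $b_k$ can be omitted when all external traffic is Poisson. Second, Theorem~\ref{thm:tree} suggests that a tree-fed $X_k$ is dominated by Pollaczek's $X_b$ itself in increasing convex order, which we have not proved. Third, our method relies on Lemma~\ref{lem:extra}. That lemma fails when queues spill back and block upstream signals, and when several vehicles may pass an empty single lane in one slot.

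\end{document}
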